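\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand\g{\mathfrak g}
\newcommand\fk{\mathfrak k}
\newcommand\fp{\mathfrak p}
\newcommand\fs{\mathfrak s}
\newcommand\fz{\mathfrak z}
\newcommand\fa{\mathfrak a}
\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\N{\mathbb N}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sig}{sig}
\DeclareMathOperator{\End}{End}

\begin{document}
\title{Unitary cosets of non-compact symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G/K$ be a Riemannian symmetric space of non-compact type such that the complexified Lie algebra $\g$ of $G$ is simple. We study the Hermitian form on the coset of $\fk$ in the affine vertex algebra $V^k(\g)$, for $k<-h^\vee$. For every $G$ we prove a no-ghost theorem, for the coset and for its modules attached to unitary representations of $G$, when the levels of $\fk$ dual to $k$ are non-negative integers. We show that these are exactly the unitary levels of the coset for all Hermitian symmetric spaces and all split exceptional groups. Outside a bounded interval of levels, the same holds for the remaining $SO(p,q)$ with $p\ge4$, $q\ge3$, and for the exceptional quaternionic spaces.
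\end{abstract}
\maketitle

\section{Introduction}
Let $\g_\R$ be a non-compact real form of a simple complex Lie algebra $\g$, and let $\g=\fk\oplus\fp$ be the complexified Cartan decomposition. For real $k<-h^\vee$ the affine vertex algebra $V^k(\g)$ has an invariant Hermitian form, in which the currents of $\fp$ have positive norm and those of $\fk$ have negative norm. This paper is concerned with the coset
\[
C^k=\{v\in V^k(\g)\mid x_nv=0\ \text{for all } x\in\fk,\ n\ge0\}.
\]
The problem is to decide whether passing to $C^k$, and to its natural modules, removes all vectors of negative norm (``ghosts'').

For compact groups and positive integer levels, the coset inherits unitarity from the ambient algebra \cite{GKO}. Nothing can be inherited in the non-compact case. Dixon, Peskin and Lykken \cite{DPL} solved the problem for $SL(2,\R)/U(1)$, which is unitary for all $k<-2$. Bars and Nemeschansky \cite{BN} proposed cosets built from the other Hermitian symmetric spaces as string backgrounds. The closest earlier work known to us is that of Bj\"ornsson and Hwang \cite{BH}. They treated Hermitian symmetric spaces and a class of highest weight representations in the BRST formulation \cite{KS}. They found that the level has to be quantized, and proved a no-ghost theorem by the signature argument of \cite{FGZ}.

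To state our results, write $\fk=\fz\oplus\fk_1\oplus\dots\oplus\fk_s$, with $\fz$ the center and $\fk_i$ simple. Let $I_i$ be the Dynkin index of $\fk_i$ in $\g$ and $h_i^\vee$ its dual Coxeter number. The \emph{dual levels} are
\begin{equation}\label{kappa}
\kappa_i=\kappa_i(k)=-I_ik-2h_i^\vee .
\end{equation}
We call $k<-h^\vee$ \emph{cointegral} if $\kappa_i\in\Z_+$ for all $i$.

The first result is Theorem \ref{noghost}. For every real form and every cointegral $k$, the form on $C^k$ is positive semi-definite. So is the form on the coset modules attached to a unitary representation of $\g_\R$, under explicit bounds on the infinitesimal character and on the $\fk$--type. The representation need not have a highest weight. Thus each of these symmetric spaces gives an infinite series of unitary vertex algebras. The proof also uses the signature argument of \cite{FGZ}, \cite{BH}. We obtain the required signature by deforming the level to $-\infty$.

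The second result, Theorem \ref{class}, is the converse for the vertex algebra itself. For every Hermitian symmetric space, $C^k$ is unitary if and only if $k$ is cointegral. The same holds for $so(p,q)$ with $p\ge4$, $q\ge3$, and for eight further exceptional real forms, provided that the dual levels are non-negative. The ghost that we find has conformal weight growing linearly with $|k|$, and in each fixed weight the form is positive definite for $k\ll0$. We locate the ghost by following the first degeneration of the form, in the spirit of \cite{FQS}.

Finally, Theorem \ref{sharp} shows, for every real form and all $k\ll0$, that the no-ghost theorem for modules fails unless $k$ is cointegral. The cases in which we do not decide the unitarity of $C^k$ itself are listed in Remark \ref{left}.

Section \ref{setup} fixes the notation and Section \ref{induced} computes signatures. The no-ghost theorem is proved in Section \ref{brst}. Section \ref{walls} contains the wall-crossing argument, which is applied in Section \ref{levels}. We write $\Z_+=\{0,1,2,\dots\}$ and $\N=\Z_+\setminus\{0\}$. All levels $k,k',k_0$ are real and smaller than $-h^\vee$.

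\section{Setup}\label{setup}
\subsection{Basic definitions}
On each simple Lie algebra we use the invariant form $(\,\cdot\,|\,\cdot\,)$ for which long roots have square length $2$. For a subspace $\fa\subseteq\g$ set $\fa_\pm=\fa\otimes t^{\pm1}\C[t^{\pm1}]$. We write $x_n=x\otimes t^n$, and give $x_{-n}$ degree $n$.

Choose positive roots for $\fk$. Let $\theta_i$ be the highest root of $\fk_i$ and $\theta_i^\vee$ its coroot. Let $E_\mu$ be the finite-dimensional irreducible module of highest weight $\mu$; its copies are said to have \emph{type} $\mu$. The affinization of $\fk_i$ acts on a $\widehat\g$--module of level $k$ with level $I_ik$. Comparing Killing forms gives $I_ih^\vee\ge h_i^\vee$, so
\begin{equation}\label{neg}
I_ik+h_i^\vee=-(\kappa_i+h_i^\vee)<0 .
\end{equation}
Hence $C^k$ is conformal, with Virasoro vector the difference of the Sugawara vectors of $\g$ and $\fk$.

A vector in a $\widehat\fk$--module is \emph{singular} if it is killed by $\fk_+$. The \emph{Weyl module} $W(\nu)=U(\fk_-)\otimes E_\nu$ is induced from a singular copy of $E_\nu$ in degree $0$. It is the tensor product of an irreducible Fock module for $\fz$ and of Weyl modules $W(\nu_i)$ for the $\fk_i$. Its space of singular vectors is the tensor product of those of the factors.

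\subsection{Hermitian forms and coset modules}
By a \emph{unitary module} we mean a $\g$--module $X$ with two properties. It is a direct sum of modules $E_\mu$ with finite multiplicities, and it has a positive definite Hermitian form for which $\g_\R$ acts by skew-adjoint operators. Let
\[
V^k(X)=U(\g_-)\otimes X
\]
be the induced module of level $k$, so that $V^k(\C)=V^k(\g)$. Let $\phi$ be the conjugation of $\g$ with respect to $\g_\R$. The form of $X$ extends uniquely to a Hermitian form on $V^k(X)$ such that
\begin{equation}\label{inv}
(x_nu,v)=-(u,\phi(x)_{-n}v).
\end{equation}
This is the $\phi$--invariant Hermitian form of \cite[\S5.3 and \S6]{KMP}. We regard the space $V^k(X)$ as independent of $k$. Only the form and the action of $\g_+$ depend on $k$, and they do so polynomially.

Let $C^k(X,\mu)$ be the space of singular $\fk$--highest weight vectors of weight $\mu$ in $V^k(X)$. It is a graded $C^k$--module with finite-dimensional components $C^k(X,\mu)_n$, and $C^k(\C,0)=C^k$. The form \eqref{inv} restricts to an invariant Hermitian form on it. We call $C^k(X,\mu)$ \emph{unitary} if this form is positive semi-definite. For $C^k$ this means that the simple quotient is a unitary vertex algebra with respect to $\phi$.

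\subsection{Signature characters}
Let $M$ be a graded $\fk$--module with finite multiplicities in each degree and with a non-degenerate invariant Hermitian form. Choose a graded $\fk$--stable orthogonal decomposition $M=M^+\oplus M^-$ into a positive and a negative definite part. Set
\[
\sig M=\ch M^+-\ch M^- .
\]
This is a series in a variable $q$ recording the degree. It is independent of the decomposition and multiplicative on tensor products.

\section{The Hermitian form on induced modules}\label{induced}
\begin{definition}
A unitary module $X$ is \emph{$k$--regular} if the form on $V^{k'}(X)$ is non-degenerate for all $k'\le k$.
\end{definition}

We use the theorem of Kac and Kazhdan \cite{KK} in the following form. Suppose that an affine Verma module of non-critical level and highest weight $\Lambda$ has an irreducible subquotient of highest weight $\Lambda'$. Then there is a chain $\Lambda=\Lambda_0,\Lambda_1,\dots,\Lambda_r=\Lambda'$ with
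\begin{equation}\label{KK}
\Lambda_l=\Lambda_{l-1}-m_l\beta_l,\qquad m_l=\langle\Lambda_{l-1}+\widehat\rho,\beta_l^\vee\rangle\in\N ,
\end{equation}
where the $\beta_l$ are positive real roots.

\begin{lemma}\label{regular}
{\rm(a)} The trivial module is $k$--regular for all $k<-h^\vee$.

{\rm(b)} A unitary module with infinitesimal character $\lambda$ is $k$--regular if
\begin{equation}\label{bound}
|\mathrm{Re}\,(\lambda|\alpha)|\le-(k+h^\vee)\quad\text{for all roots $\alpha$ of $\g$}.
\end{equation}
\end{lemma}
\begin{proof}
The hypotheses persist when $k$ decreases, so it suffices to prove non-degeneracy at $k$.

(a) A non-zero radical would contain a $\g$--submodule of some degree $n>0$ killed by $\g_+$. By the Sugawara formula, the Casimir operator would act on it by $2n(k+h^\vee)<0$. This is impossible on a finite-dimensional module.

(b) Fix $n>0$ and put $F=U(\g_-)_n$. As a $\g$--module, $F$ is isomorphic to the dual of $U(\g_+)_{-n}$. For any $\g$--module $Y$, the action $U(\g_+)_{-n}\otimes V^k(Y)_n\to Y$ therefore defines an endomorphism of $F\otimes Y$. It is given by an element $\Gamma\in(\End F\otimes U(\g))^\g$ that does not depend on $Y$. For $Y=X$ its kernel is the radical of the form in degree $n$.

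Let $Y$ be a Verma module with infinitesimal character $\lambda$. The kernels for all $n>0$ form a submodule of the affine Verma module $V^k(Y)$. If it were non-zero, some chain \eqref{KK} would involve a root $\alpha+p\delta$ with $p\ge1$. At the first such step we would have $(w\lambda|\alpha)+p(k+h^\vee)>0$ for an element $w$ of the Weyl group, contrary to \eqref{bound}. So $\Gamma$ is injective on $F\otimes Y$.

Let $U_\lambda$ be the quotient of $U(\g)$ by the central character. The algebra $(\End F\otimes U_\lambda)^\g$ is finite-dimensional by Kostant's theorem. It acts faithfully on $F\otimes Y$, because $U_\lambda$ acts faithfully on $Y$ by Duflo's theorem; see \cite[Ch.~8]{D} for both. Thus the image of $\Gamma$ in this algebra is not a left zero divisor, so it is invertible. Hence $\Gamma$ is invertible on $F\otimes X$.
\end{proof}

Let $S=S(\fp_-)$ be the symmetric algebra, graded by degree. Symmetrization gives an isomorphism of graded $(\fk\oplus\fk_-)$--modules
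\begin{equation}\label{pbw}
V^k(X)\cong U(\fk_-)\otimes S\otimes X .
\end{equation}

\begin{proposition}\label{limit}
Let $X$ be $k$--regular.
\begin{enumerate}
\item[(a)] One has $\sig V^k(X)=\ch X\,\ch S\prod_{n\ge1}\prod_\alpha(1+q^ne^\alpha)^{-1}$, where $\alpha$ runs over the weights of $\fk$, with multiplicity.
\item[(b)] The spaces $C^{k'}(X,\mu)_n$, $k'\le k$, form an analytic family. Their dimension is the multiplicity of $E_\mu$ in $(S\otimes X)_n$. They are positive definite for $k'\ll0$.
\item[(c)] If the form on $C^k(X,\mu)_n$ is degenerate, then there are $e<n$ and a type $\nu$ in $(S\otimes X)_e$ such that $W(\nu)$ has a singular vector of type $\mu$ in degree $n-e$.
\end{enumerate}
\end{proposition}
\begin{proof}
Identify $U(\fk_-)$ with $S(\fk_-)$ by symmetrization, and rescale each mode in \eqref{pbw} by $|k'|^{-1/2}$. As $k'\to-\infty$, only the central terms survive in the commutators of the rescaled modes. So, on each isotypic component of each degree, the form tends to the product of the form of $X$ and the Fock form on $S(\fk_-)\otimes S$. In this Fock form $x_{-n}$ has norm $n(x|x)$ for $x\in\g_\R$, which is negative on $\fk$ and positive on $\fp$. The signature is constant for $k'\le k$ by regularity, and (a) follows.

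Let $M$ be the space of $\fk$--highest weight vectors of weight $\mu$ and degree $n$, and put $D=M\cap\fk_-V^{k'}(X)$. Both spaces are independent of $k'$. The form on $M$ is non-degenerate, and \eqref{inv} gives
\begin{equation}\label{perp}
C^{k'}(X,\mu)_n=D^\perp .
\end{equation}
In the limit above, $D^\perp$ tends to $M\cap(S\otimes X)$. This proves (b).

By \eqref{perp}, a non-zero vector in the radical of $C^k(X,\mu)_n$ lies in $D$. It therefore lies in the $\widehat\fk$--submodule generated by the vectors of degree less than $n$. Filter this submodule by the submodules generated in degrees $\le e$. By \eqref{pbw}, the $e$--th quotient is the sum of the Weyl modules attached to the types of $(S\otimes X)_e$. The vector has non-zero image in one of these quotients, which proves (c).
\end{proof}

\section{The no-ghost theorem}\label{brst}
\begin{theorem}\label{noghost}
Let $\g_\R$ be any non-compact real form of $\g$, and let $k$ be cointegral. Then $C^k$ is unitary. Moreover, let $X$ be a unitary module whose infinitesimal character satisfies \eqref{bound}. Then $C^k(X,\mu)$ is unitary for every $\mu$ such that
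\begin{equation}\label{alcove}
\mu(\theta_i^\vee)\le\kappa_i\quad\text{for all } i .
\end{equation}
\end{theorem}
\begin{proof}
By Lemma \ref{regular} it suffices to treat a $k$--regular module $X$. Put $\fs=[\fk,\fk]$ and
\[
\Delta_\pm=\prod_{n\ge1}\prod_\alpha(1\pm q^ne^\alpha),
\]
where $\alpha$ runs over the weights of $\fs$, with multiplicity. Let $M\subseteq V^k(X)$ be the subspace killed by $\fz_+$. Then $V^k(X)$ is the tensor product of $M$ and the Fock space of $\fz$, compatibly with the forms. By \eqref{pbw} and Proposition \ref{limit}, $M$ is free over $U(\fs_-)$ and
\begin{equation}\label{M}
\ch M=\ch X\,\ch S\,\Delta_-^{-1},\qquad \sig M=\ch X\,\ch S\,\Delta_+^{-1}.
\end{equation}

Let $L$ be the irreducible highest weight $\widehat\fs$--module of levels $\kappa_i$ with top component $E_\mu^*$, and let $\fz$ act on it by $-\mu$. By \eqref{alcove} it is integrable, hence positive definite. The affinization of $\fk_i$ acts on $M\otimes L$ with level $-2h_i^\vee$. So the relative semi-infinite complex of \cite{F}, \cite{FGZ} is defined. We recall it.

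Choose an orthonormal basis $\{x^r\}$ of $\fs$, made of bases of the $\fk_i$, with $\phi(x^r)=-x^r$. Write $[x^r,x^s]=\sqrt{-1}\sum_u f_{rsu}x^u$; the constants $f_{rsu}$ are real and totally antisymmetric. Let $\Lambda$ be the Fock module of odd operators $b^r_n,c^r_n$, $n\ne0$, whose only non-zero anticommutators are $\{b^r_n,c^r_{-n}\}=1$. The modes with $n>0$ kill its vacuum. Give $c$ ghost number $1$ and $b$ ghost number $-1$. The complex is $\mathcal C=(M\otimes L\otimes\Lambda)^\fk$, with differential
\[
d=\sum c^r_{-n}x^r_n-\frac{\sqrt{-1}}2\sum f_{rsu}\,c^r_{-m}c^s_{-n}b^u_{m+n},
\]
the sums being over non-zero modes. It is finite-dimensional in each degree.

Give $\Lambda$ the Hermitian form for which the vacuum has norm $1$ and the adjoints of $b^r_n,c^r_n$ are $b^r_{-n},c^r_{-n}$. Then $\mathcal C$ is non-degenerate, ghost number $i$ is paired with $-i$, and $d$ is self-adjoint. Since $\ker d=(\operatorname{im}d)^\perp$, the cohomology $H$ has a non-degenerate form with the same signature as $\mathcal C$.

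We claim that $H^i=0$ for $i\ne0$. Filter $\mathcal C$ by the total degree of the factors $c_{-n}$. The terms $c_{-n}x_n$ with $n>0$ raise this degree, and so do the cubic terms with $mn<0$. The remaining terms preserve it. They give the sum of two Chevalley--Eilenberg differentials, those of $H_*(\fs_-,M\otimes L)$ and of $H^*(\fs_+,\C)$. As $M\otimes L$ is free over $U(\fs_-)$, its higher homology vanishes. So the cohomology of the associated graded complex has non-negative ghost number. Hence $H^i=0$ for $i<0$, and by duality also for $i>0$.

For each $n>0$, the span of the $b^r_{-n}$ and $c^r_{-n}$ is the sum of a positive and a negative copy of $\fs$. Therefore $\sig\Lambda=\Delta_+\Delta_-$, while the Euler characteristic of $\Lambda$ is $\Delta_-^2$. By \eqref{M}, the signature and the Euler characteristic of $\mathcal C$ are both equal to the multiplicity of the trivial type in
\[
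\ch X\,\ch S\,\ch L\,\Delta_- .
\]
Thus in each degree the signature of $H=H^0$ equals its dimension, and $H^0$ is positive definite.

A vector $v\in C^k(X,\mu)$ generates a singular copy of $E_\mu$ in $M$. Contract this copy with the top component of $L$ and tensor with the vacuum of $\Lambda$. The result is a cocycle of ghost number $0$, whose norm is a positive multiple of $(v,v)$. Hence $(v,v)\ge0$.
\end{proof}

\begin{remark}
For $\g_\R=sl(2,\R)$ there are no ideals $\fk_i$. Every $k<-2$ is then cointegral, in agreement with \cite{DPL}.
\end{remark}

\section{Singular vectors and wall crossing}\label{walls}
\subsection{Weyl modules at negative level}
In this subsection $\fa$ is one of the $\fk_i$. We drop the index $i$ and write $h$ for $h_i^\vee$. The level is $-\kappa-2h$, and $\kappa+h>0$ by \eqref{neg}. By the classification of symmetric spaces \cite[Ch.~X]{H}, $\fa$ is not of type $G_2$.

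Let $\mathcal W$ be the Weyl group of $\fa$, $Q^\vee$ the coroot lattice and $\rho$ the Weyl vector, so that $(\rho|\theta)=h-1$. Put $\Omega(\nu)=(\nu|\nu+2\rho)$. Then
\begin{equation}\label{omega}
\Omega(\mu+j\theta)-\Omega(\mu)=2j\big((\mu|\theta)+j+h-1\big).
\end{equation}
The weights of the self-dual module $U(\fa_-)_j$ are $\le j\theta$, and $j\theta$ has multiplicity one.

\begin{lemma}\label{link}
Suppose that $W(\nu)$ has a singular vector of type $\mu$ in degree $j\ge1$.
\begin{enumerate}
\item[(a)] One has $\Omega(\nu)-\Omega(\mu)=2j(\kappa+h)$ and $j\ge\kappa+1-(\mu|\theta)$. In particular $\nu\ne0$.
\item[(b)] If $\mu=0$, or if $\kappa\in\Z_+$ and $\mu=(\kappa+1)\theta$, then $(\nu|\theta)\ge2(\kappa+1)$.
\item[(c)] If $\kappa\notin\Z$, then one of the following holds:
\begin{enumerate}
\item[(i)] $j\ge4\kappa+6-2(\mu|\theta)$;
\item[(ii)] $\fa$ is not simply laced, $\kappa\in\frac12+\Z$, and $j\ge2\kappa+3-2(\mu|\theta)$.
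\end{enumerate}
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The equality is the Sugawara formula. Since $\nu\le\mu+j\theta$, we have $\Omega(\nu)\le\Omega(\mu+j\theta)$, and the inequality follows from \eqref{omega}.

(b) By \eqref{KK}, $\nu+\rho\in\mathcal W(\mu+\rho)+(\kappa+h)Q^\vee$. Note that $(\kappa+1)\theta+\rho=s_\theta\rho+(\kappa+h)\theta$. So in both cases $\nu+\rho=w\rho+(\kappa+h)\beta$ with $w\in\mathcal W$ and $\beta\in Q^\vee$. Here $\beta\ne0$, because $\nu$ is dominant and non-zero. The only point of $Q^\vee$ in the closed fundamental alcove is $0$, so $(\beta|\gamma)\ge2$ for some long root $\gamma$. Therefore
\[
(\nu+\rho|\theta)\ge(\nu+\rho|\gamma)\ge2(\kappa+h)-(h-1).
\]

(c) Let $\alpha+p\delta$ be the root in the last step of \eqref{KK}. Then
\[
m_r=\frac2{(\alpha|\alpha)}\big(p(\kappa+h)-(\mu+\rho|\alpha)\big)\in\N,\qquad j\ge pm_r .
\]
As $\mu$ is dominant, $p\ge1$. If $p\ge2$, then $m_r\ge2\kappa+h+1-(\mu|\theta)$, which gives (i) since $h\ge2$. If $p=1$, then $\alpha$ is short and $\kappa\in\frac12+\Z$, because $\kappa\notin\Z$. In this case $(\rho|\alpha)\le h-\frac32$, which gives (ii).
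\end{proof}

\begin{lemma}\label{norm}
Let $m\in\N$ and $\kappa_0=(\mu|\theta)+m-1$. The type $\mu$ occurs exactly once in degree $m$ of $W(\mu+m\theta)$. This component is singular for $\kappa=\kappa_0$. If the form on the top component is fixed and positive, then the form on this component is a fixed positive form multiplied by
\[
(\kappa_0-\kappa)(\kappa_0+1-\kappa)\cdots(\kappa_0+m-1-\kappa).
\]
\end{lemma}
\begin{proof}
Put $\mu_j=\mu+(m-j)\theta$ for $0\le j\le m$. Every type in degree $j$ is $\ge\mu_j$, and $\mu_j$ occurs once. Call this component $N_j$. Comparing types, we get $x_1N_j\subseteq N_{j-1}$ and $x_nN_j=0$ for $n\ge2$, $x\in\fa$.

Let $Y$ be the unique component of type $\mu_j$ in $\fa\otimes N_{j-1}$. With a basis $\{x^r\}$ of $\fa$ as in Section \ref{brst}, consider the mutually adjoint maps
\[
A:N_j\to Y,\quad Aw=\sum_rx^r\otimes x^r_1w,\qquad B:Y\to N_j,\quad B(x\otimes u)=x_{-1}u .
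\]
By the Sugawara formula and \eqref{omega}, $BA$ is the scalar
\[
s_j=-j(\kappa+h)+\tfrac12\big(\Omega(\mu_0)-\Omega(\mu_j)\big)=j(\kappa_0+m-j-\kappa).
\]
The map $B$ is independent of $\kappa$, and $s_j$ is generically non-zero. So $B$ is an isomorphism and $A=s_jB^{-1}$. Hence $(By,By)=s_j(y,y)$, and the formula follows by induction on $j$. For $j=m$ and $\kappa=\kappa_0$ we get $A=0$.
\end{proof}

\subsection{The appearance of a ghost}
\begin{proposition}\label{cross}
Let $X$ be $k$--regular. Let $m\in\N$, $d\in\Z_+$ and $k_0<k$ satisfy $\kappa_1(k_0)=\mu(\theta_1^\vee)+m-1$. Assume that
\begin{enumerate}
\item[(A)] the form on $C^{k_0}(X,\mu+m\theta_1)_d$ is non-zero;
\item[(B)] the form on $C^{k'}(X,\mu)_{d+m}$ is non-degenerate for all $k'\le k$, $k'\ne k_0$.
\end{enumerate}
Then $C^k(X,\mu)_{d+m}$ contains a vector of negative norm.
\end{proposition}
\begin{proof}
By (A) there is a copy $E$ of $E_{\mu+m\theta_1}$ in degree $d$ which, at level $k_0$, is singular and has non-zero form. By \eqref{pbw} it generates a Weyl module at that level. Let $w$ be the highest weight vector of weight $\mu$ and degree $d+m$ given by Lemma \ref{norm}. We regard $E$ and $w$ as independent of the level $k'$, and put $\epsilon=k'-k_0$.

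We compute $(w,w)_{k'}$ by means of \eqref{inv}, ordering the modes with $\fk_-$ on the left and $\fk_+$ on the right. The terms in $U(\fk)$ give the expression of Lemma \ref{norm}, multiplied by a function which is non-zero at $k_0$. Every other term has a mode of $\fk_+$ on the right and a mode of $\fk_-$ on the left. Since $\fk_+E=O(\epsilon)$, such a term is $O(\epsilon^2)$. So $(w,w)_{k'}$ has a simple zero at $k_0$.

We have $w\in C^{k_0}(X,\mu)_{d+m}$. By Proposition \ref{limit}(b), $w$ extends to an analytic family $v(k')\in C^{k'}(X,\mu)_{d+m}$. Since $w\in\fk_-V^{k'}(X)$, the vectors $v=v(k')$ and $w$ are orthogonal at level $k'$. Therefore
\[
(v,v)_{k'}=(v-w,v-w)_{k'}-(w,w)_{k'}=-(w,w)_{k'}+O(\epsilon^2),
\]
and $(v,v)_{k'}$ changes sign at $k_0$. It is positive for $k'<k_0$, by (B) and Proposition \ref{limit}(b). So it is negative for $k'$ slightly larger than $k_0$. By (B) the signature is constant on $(k_0,k]$.
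\end{proof}

\section{Unitary levels}\label{levels}
\subsection{The ideals of $\fk$}\label{ideals}
From now on $\g\ne sl(2)$. Let $a_i$ be the largest eigenvalue of $\theta_i^\vee$ on $\fp$. A type $\nu$ that occurs in $S_e$ satisfies
\begin{equation}\label{charge}
\nu(\theta_i^\vee)\le a_ie .
\end{equation}
If $I_i=1$, then the $sl(2)$ of $\theta_i$ is conjugate to that of the highest root of $\g$. The eigenvalue $2$ of $\theta_i^\vee$ is then the largest one on $\g$ and is simple, so $a_i=1$.

Among the ideals of smallest index, let $\fk_1$ have the largest dual Coxeter number. Write $\theta=\theta_1$ and $a=a_1$. By the classification \cite[Ch.~X]{H}, if $s\ge2$ then all indices are $1$, with three exceptions. These are the two ideals of index $2$ for $so(3,3)$, the ideal $so(3)$ of index $2$ for $so(p,3)$, $p\ge4$, and the ideal $sl(2)$ of index $3$ for $G_{2(2)}$. So each ideal is of one of two kinds:
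\begin{enumerate}
\item[(I)] $a_i=a$ and $\kappa_i-\kappa_1\in\Z_+$;
\item[(II)] $I_1=1$, $\fk_i=sl(2)$, $a_i=I_i\in\{2,3\}$ and $\kappa_i\ge a_i(\kappa_1+4)-4$.
\end{enumerate}
In particular, $k$ is cointegral if and only if $\kappa_1\in\Z_+$.

\subsection{The vertex algebra}
\begin{theorem}\label{class}
{\rm(a)} Let $\g_\R$ be of Hermitian type, or one of
\[
so(p,q)\ \ (3\le q\le p\le q+2,\ p\ge4),\quad E_{6(6)},\ E_{6(2)},\ E_{7(7)},\ E_{8(8)},\ F_{4(4)},\ G_{2(2)} .
\]
Then, for $k<-h^\vee$, the coset $C^k$ is unitary if and only if $k$ is cointegral.

{\rm(b)} For $so(p,q)$ with $q\ge3$, $p>q+2$, and for $E_{7(-5)}$ and $E_{8(-24)}$, the same holds for $k\le-2h_1^\vee$.
\end{theorem}

Explicitly, the cointegral levels are as follows, with $p\ge q$.
\[
\begin{array}{l|l}
su(p,q),\ p\ge2 & k\in\Z,\ k\le\min(-2p,\,-p-q-1)\\
so(p,q),\ p\ge4,\ q\ge2 & k\in\Z,\ k\le\min(4-2p,\,1-p-q)\\
so^*(2n),\ n\ge3 & k\in\Z,\ k\le-2n\\
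sp(2n,\R),\ n\ge2 & k\in\frac12\Z,\ k\le-n-\frac32\\
E_{6(6)},\ E_{6(2)},\ E_{6(-14)} & k\in\Z,\ k\le-13,\ -13,\ -16\ \text{respectively}\\
E_{7(7)},\ E_{7(-5)},\ E_{7(-25)} & k\in\Z,\ k\le-19,\ -20,\ -24\ \text{respectively}\\
E_{8(8)},\ E_{8(-24)} & k\in\Z,\ k\le-31,\ -36\ \text{respectively}\\
F_{4(4)},\ G_{2(2)} & k\in\Z,\ k\le-10,\ -5\ \text{respectively}
\end{array}
\]
In all these cases $I_1=a=1$, except for $sp(2n,\R)$. There $\fk_1=sl(n)$ is the only simple ideal, $I_1=a=2$, and $\kappa_1>2$.

\begin{lemma}\label{degree}
Let $\g_\R$ be as in Theorem \ref{class} and let $m\in\N$. The type $m\theta$ occurs in $S_d$ for some $d\le\frac{2m}a+1$. If $m$ is even, one can take $d=\frac{2m}a$.
\end{lemma}
\begin{proof}
A product of highest weight vectors in $S$ is a highest weight vector. So it suffices to find the type $\theta$ in degree $\le\frac2a+1$ and the type $2\theta$ in degree $\frac4a$. Since $[\fp,\fp]=\fk$, the type $\theta$ occurs in $\fp t^{-1}\otimes\fp t^{-2}\subseteq S_3$. In the Hermitian case it also occurs in $\fp^+t^{-1}\otimes\fp^-t^{-1}\subseteq S_2$. This settles the Hermitian cases with $a=1$. For $sp(2n,\R)$ the highest weights of $\fp^+$ and $\fp^-$ add up to $2\theta$.

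In the remaining cases, let $P$ be the $1$--eigenspace of $\theta^\vee$ in $\fp$. Let $\mathfrak m$ be the centralizer in $\fk$ of the $sl(2)$ of $\theta$. The positive eigenspaces of $\theta^\vee$ in $\fk$ kill $P$. So a non-zero $\mathfrak m$--invariant in $S^4(P)$ is a highest weight vector of weight $2\theta$.

For $so(p,q)$, $F_{4(4)}$, $E_{6(2)}$, $E_{7(-5)}$, $E_{8(-24)}$, the algebra $\mathfrak m$ acts on $P$ as $sl(2)\oplus so(r)$ acts on $\C^2\otimes\C^r$, with $r=q,5,6,8,12$ respectively. The Gram determinant of two vectors is a quartic invariant. For $G_{2(2)}$, $E_{6(6)}$, $E_{7(7)}$, $E_{8(8)}$, it acts as $sl(2)$ on $S^3\C^2$, $sp(6)$ on $\bigwedge^3_0\C^6$, $sl(6)$ on $\bigwedge^3\C^6$, and $so(12)$ on a half-spin module. Each of these four modules has a non-zero quartic invariant \cite{SK}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{class}]
By Theorem \ref{noghost} we may assume that $k$ is not cointegral. We apply Proposition \ref{cross} with $X=\C$ and $\mu=0$. In the non-Hermitian cases $\kappa_1(k)\ge0$: this follows from $h^\vee\ge2h_1^\vee$ in (a), and it is the hypothesis in (b).

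\smallskip
\emph{Case 1: $\kappa_1(k)>0$.} Put $m=\lceil\kappa_1(k)\rceil+1\ge2$, and define $k_0<k$ by $\kappa_1(k_0)=m-1$. Take $d$ from Lemma \ref{degree} and put $n=d+m$. Then $n\le3m+1$, and $n\le6$ if $m=2$.

We check (A). The space $C^{k_0}(\C,m\theta)_d$ is non-zero by Proposition \ref{limit}(b). Suppose that it is degenerate. Then there is a type $\nu$ in $S_e$, $e<d$, such that $W(\nu)$ has a singular vector of type $m\theta$ in degree $d-e$. Either $\nu_1=m\theta$, or Lemma \ref{link}(b) applies to $\nu_1$. In both cases $\nu(\theta^\vee)\ge2m$. By \eqref{charge}, $e\ge2m/a\ge d-1$. Hence $e=d-1$ and $\nu(\theta^\vee)=2m$.

The singular vector thus has degree $1$. So $\nu=m\theta+\alpha$, where $\alpha$ is a weight of one ideal $\fk_i$ and $\alpha(\theta^\vee)=0$. Lemma \ref{link}(a) for this ideal gives
\[
2(\kappa_i+h_i^\vee)=(\alpha|\alpha+2\rho_i)\le2h_i^\vee .
\]
This contradicts $\kappa_i(k_0)\ge m-1>0$.

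We check (B). Suppose that $C^{k'}_n$ is degenerate, where $k'\le k$ and $k'\ne k_0$. The dual levels below are taken at $k'$, so $\kappa_1>m-2$. By Proposition \ref{limit}(c) there are a type $\nu$ in $S_e$ and an index $i$ such that $W(\nu_i)$ has a singular vector of type $0$ in a degree $j\ge1$, with $j+e\le n$. Lemma \ref{link}(a),(b) and \eqref{charge} give
\begin{equation}\label{je}
j\ge\kappa_i+1,\qquad e\ge2(\kappa_i+1)/a_i .
\end{equation}
We show that $j+e>n$ in all cases.
\begin{itemize}
\item If $\fk_i$ is of kind (II), then \eqref{je} gives $j+e\ge4\kappa_1+10>4m+2>n$.
\item If $\fk_i$ is of kind (I) and $\kappa_i\in\Z$, then $\kappa_1$ is an integer different from $m-1$. So $\kappa_i\ge m$, and $j+e\ge(m+1)(1+\frac2a)>n$.
\item If $\fk_i$ is of kind (I) and (i) of Lemma \ref{link}(c) holds, then $j>4m-2\ge3m$. As $e\ge1$, we get $j+e>n$.
\item If $\fk_i$ is of kind (I) and (ii) holds, then $a=1$ and $\kappa_i\ge m-\frac32$. So $j\ge2m$ and $e\ge2m-1$. The sum $4m-1$ exceeds $6$ for $m=2$, and exceeds $3m+1$ for $m\ge3$.
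\end{itemize}
This contradiction proves (B).

\smallskip
\emph{Case 2: $\kappa_1(k)<0$.} Here $\g_\R$ is Hermitian. Take $m=1$, $d=2$, and define $k_0<k$ by $\kappa_1(k_0)=0$. The type $\theta$ occurs in $S_2$. No vector of $S_1$ is $\fz$--invariant, and $W(0)$ has no singular vectors of positive degree by Lemma \ref{link}(a). So (A) follows from Proposition \ref{limit}(b),(c).

For the same reasons, $C^{k'}_3$ can be degenerate only if some $W(\nu_i)$ has a singular vector of type $0$ in degree $1$. Then $\nu_i=\theta_i$, and $\kappa_i(k')=0$ by Lemma \ref{link}(a). A second ideal exists only for $su(p,q)$, where $\kappa_1+\kappa_2=-2(k+p+q)>0$. In that case $\kappa_2(k')\ge\kappa_2(k)>0$. Hence $i=1$ and $k'=k_0$, which proves (B).
\end{proof}

\subsection{The modules}
The next result shows that the integrality assumption in Theorem \ref{noghost} is needed for every real form.

\begin{theorem}\label{sharp}
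For every $\g_\R$ there is a constant $k_*$ with the following property. If $k<k_*$ is not cointegral, then there are a unitary principal series module $X$ satisfying \eqref{bound} and a weight $\mu$ satisfying \eqref{alcove} such that $C^k(X,\mu)$ is not unitary.
\end{theorem}
\begin{proof}
Let $G$ be the connected adjoint group of $\g_\R$, with maximal compact subgroup $K$ and minimal parabolic subgroup $MAN$. For $2\le m\le a+1$, choose an irreducible constituent $\sigma_m$ of $E_{m\theta}|_M$. Let $X_m$ be the module of $K$--finite vectors in the representation unitarily induced from $\sigma_m\otimes1\otimes1$. Choose $k_*$ so that, for $k<k_*$, we have $\kappa_1>0$ and these finitely many modules satisfy \eqref{bound}.

Let $\eta$ be the highest weight of an irreducible summand of $\fp$, so that $\eta(\theta_i^\vee)=a_i$. The projection of $\operatorname{Lie}A$ to this summand is non-zero and fixed by $M$. Hence there is a highest weight function $f$ of weight $\eta$ on $K/M$. The module $X_m$ consists of analytic sections of a vector bundle on the connected manifold $K/M$, and it contains the type $m\theta$. Multiplying by powers of $f$, we see that it contains the types $l\eta+m\theta$ for all $l\in\Z_+$.

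Now let $k<k_*$ with $\kappa_1(k)\notin\Z$. Put
\[
l=\lfloor\kappa_1(k)/a\rfloor,\qquad \mu=l\eta,\qquad m=\lceil\kappa_1(k)\rceil+1-la .
\]
Then $2\le m\le a+1$, and $\mu$ satisfies \eqref{alcove} by Subsection \ref{ideals}. We apply Proposition \ref{cross} with $X=X_m$, $d=0$ and $\kappa_1(k_0)=\lceil\kappa_1(k)\rceil$. Condition (A) holds because $X_m$ is positive definite.

Suppose that (B) fails at $k'$. Then a Weyl module of some $\fk_i$ has a singular vector of type $\mu_i$ in a degree $j$ with $1\le j\le m$. Put $y_i=\kappa_i(k')-la_i$, so that $y_1>m-2$ and $y_1\ne m-1$. By Lemma \ref{link}(a), $j\ge y_i+1$. If $\fk_i$ is of kind (II), then $m=2$ and $y_i\ge4$. If it is of kind (I) and $\kappa_i\in\Z$, then $y_i\ge y_1\ge m$. Otherwise Lemma \ref{link}(c) gives $j\ge2y_i+3>2m-1$. In each case $j>m$, a contradiction.
\end{proof}

\begin{remark}\label{left}
Theorems \ref{noghost} and \ref{sharp} cover all non-compact real forms of $\g$, but Theorem \ref{class} does not. We have not decided whether $C^k$ itself can be unitary at a level that is not cointegral in the following cases:
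\begin{itemize}
\item $sl(n,\R)$ with $n\ge3$, $su^*(2n)$, $so(n,1)$, $sp(p,q)$, $E_{6(-26)}$ and $F_{4(-20)}$;
\item the real forms of Theorem \ref{class}(b), in the interval $-2h_1^\vee<k<-h^\vee$.
\end{itemize}
In these cases our estimates do not exclude a second degeneration of the form in the same degree.
\end{remark}

\end{document}
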